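\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ra{\rightarrow}
\def\hot{\mathbin{\hat{\otimes}}}
\def\id{\mathrm{id}}
\def\harr{{\sf Harr}}
\def\AQ{{\sf AQ}}
\def\Cdg{C_{\sf dg}}
\def\Cs{C_{\sf s}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\def\uHom{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{A direct proof of the Dold-Kan correspondence for commutative shuffle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any commutative ring, normalization is a Quillen equivalence between
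pointed simplicial and pointed differential graded commutative monoids in
symmetric sequences. We give a short proof of this theorem of Richter by
writing down a homotopy inverse of the normalization functor. The proof rests
on one double complex and involves no analysis of cofibrant objects. We also
give a direct proof that Harrison, Andr\'e-Quillen and Gamma homology agree for
reduced commutative monoids in symmetric sequences.
\end{abstract}
\maketitle

\section{Introduction}

The Dold-Kan correspondence treats commutative multiplications unevenly. The
normalization functor $N$ preserves them, but its inverse $\Gamma$ does not.
Over the rationals $N$ still induces an equivalence of homotopy theories of
reduced commutative algebras, as Quillen observed \cite[p.~223]{Q69}. In
positive characteristic this fails.

Let $k$ be any commutative ring with unit. Richter proved that the defect
disappears for commutative monoids in symmetric sequences, which she calls
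commutative shuffle algebras: $N$ is the right adjoint of a Quillen equivalence
between the pointed simplicial and the pointed differential graded ones
\cite[Theorem 6.5]{Ri}. Our aim is to give a simpler proof of this result
(Theorem \ref{thm:main}).

The proof in \cite{Ri} follows Quillen. It shows that the left adjoint $L_N$
sends cell objects to free objects, filters both by powers of the augmentation
ideal, identifies the associated graded algebras, and compares these by means of
a splitting theorem of Stover and the Eilenberg-Zilber theorem. Richter and
Shipley deduce a version for positive model structures from that proof
\cite[\S 5]{RSh}. There are also general theorems that lift Quillen equivalences
to algebras over operads, due to Pavlov and Scholbach \cite{PS} and to White and
Yau \cite{WY}. They too depend on a study of cofibrant algebras, and they have
equivariant hypotheses that must be verified.

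We instead repair the functor $\Gamma$. Recall that
$\Gamma(X)_q=\Hom(N\Delta^q,X)$. For a symmetric sequence $A$, indexed by
non-empty finite sets $S$, we use one copy of $N\Delta^q$ for each element of $S$:
$$ R(A)(S)_q=\Hom\bigl((N\Delta^q)^{\otimes S},A(S)\bigr).$$
Two such maps can be multiplied by tensoring them. No diagonal on $N\Delta^q$ is
needed, so $R$ preserves strict commutativity. We connect $NR$ and $RN$ to the
identity functors by two maps each. All four maps are weak equivalences on all
objects, by a single lemma about chain complexes in which no multiplication or
group action occurs (Lemma \ref{lem:key}). The same construction gives a path
object, and with it the model structure on the differential graded side
(Proposition \ref{prop:model}). We use no result of \cite{Ri}.

The ingredients have a history. Richter and Sagave \cite{RSa} and Petersen
\cite{Pe} obtain strictly commutative models for cochains by letting the number
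of tensor factors grow with the level. The proof of Lemma \ref{lem:key} is the
double complex argument familiar from the de Rham theorem. Its two inputs, a
Poincar\'e lemma and the contractibility of certain simplicial modules, are
those isolated by Cartan \cite{Ca}, and they also drive \cite{RSa}. The path
object argument is Quillen's. What seems to be new is the functor $R$ and its
use as an inverse of $N$.

The other comparison theorem in \cite{Ri} identifies Harrison, Andr\'e-Quillen
and Gamma homology. It is derived there from Fresse's calculations for free
algebras \cite{Fr}. In the last section, which is independent of the proof of
Theorem \ref{thm:main}, we prove it without these calculations (Theorem
\ref{thm:homology}). Numbered references to \cite{Ri} are to the arXiv version.

\section{Shuffle algebras and convolution}

Chain complexes are complexes of $k$-modules, non-negatively graded unless we
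say otherwise, and the Koszul sign rule is in force. We write $\uHom(P,X)$ for
the unbounded complex with
$$\uHom(P,X)_j=\prod_i\Hom_k(P_i,X_{i+j}).$$
Its subcomplex $\tau\uHom(P,X)$ consists of everything in positive degrees and of
the cycles in degree zero. These cycles form the module $\Hom(P,X)$ of chain maps.

The normalization $N$ of a simplicial module is its chain complex modulo the
degenerate elements. For a simplicial set $Z$ we abbreviate $N(k[Z])$ to $NZ$.
We use the following classical facts \cite[III.2]{GJ}, \cite[VIII]{ML}. The
functor $N$ is an exact equivalence from simplicial modules to chain complexes,
and it has the same homology as the unnormalized complex. A map is a weak
equivalence or a fibration if and only if its normalization is a
quasi-isomorphism or is surjective in positive degrees, respectively. Finally,
the shuffle map $\nabla\colon NU\otimes NV\ra N(U\hot V)$ is natural, associative
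and symmetric, where $\hot$ is the degreewise tensor product.

We regard a symmetric sequence as a functor on finite sets and bijections, and
call its values its levels. The monoidal product is
$$(X\odot Y)(S)=\bigoplus_{S=S_1\sqcup S_2}X(S_1)\otimes Y(S_2),$$
and its unit $I$ is $k$ concentrated at the empty set. A commutative monoid is
\emph{pointed} if its unit map is an isomorphism at the empty set. Deleting
this level is an equivalence between pointed commutative monoids and the
following objects, with which we shall work.

\begin{defn}
A \emph{reduced commutative shuffle algebra} in modules, chain complexes or
simplicial modules is a functor $A$ on non-empty finite sets and bijections,
together with natural maps
$$\mu\colon A(S)\otimes A(T)\ra A(S\sqcup T)$$
that are associative and compatible with the symmetry isomorphisms. We denote the
category of differential graded ones by $\Cdg$ and the category of simplicial
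ones by $\Cs$.
\end{defn}

These are also known as non-unital twisted commutative algebras. A morphism is a
\emph{weak equivalence} if it is one in every level. The products $N\mu\circ\nabla$
make levelwise normalization a functor $N\colon\Cs\ra\Cdg$.

Let $K$ be an object of the category in which $A$ takes values. Then
$S\mapsto\Hom(K^{\otimes S},A(S))$, with bijections acting on source and target,
is a reduced commutative shuffle algebra in modules. Its product is
\begin{equation}\label{eq:conv}
f\cdot g\colon\quad K^{\otimes (S\sqcup T)}=K^{\otimes S}\otimes K^{\otimes T}
\xrightarrow{f\otimes g}A(S)\otimes A(T)\xrightarrow{\mu}A(S\sqcup T).
\end{equation}
This is associative and commutative because $\mu$ is and because the
associativity and symmetry isomorphisms are natural. The construction is
contravariant in $K$. For chain complexes, the same formula makes
$S\mapsto\tau\uHom(K^{\otimes S},A(S))$ an object of $\Cdg$. We need three
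instances.

\begin{defn}
For $A\in\Cdg$ and $B\in\Cs$ let
\begin{align*}
R(A)(S)_q&=\Hom\bigl((N\Delta^q)^{\otimes S},A(S)\bigr),\\
E_q(A)(S)&=\tau\uHom\bigl((N\Delta^q)^{\otimes S},A(S)\bigr),\\
D(B)(S)_q&=\Hom\bigl(k[\Delta^q]^{\hat\otimes S},B(S)\bigr),
\end{align*}
with the products \eqref{eq:conv}.
\end{defn}

Thus $R(A)$ and $D(B)$ are objects of $\Cs$, and $E(A)$ is a simplicial object in
$\Cdg$. The part of $E(A)$ in simplicial degree zero is $A$, and its part in
chain degree zero is $R(A)$.

\section{Tensor powers of simplices}

Fix integers $a,b\geq1$ and consider the cosimplicial chain complex
\begin{equation}\label{eq:P}
P^q=\bigl(N((\Delta^q)^a)\bigr)^{\otimes b}.
\end{equation}
Note that $P^0=k$. For a chain complex $X$ let $E_q=\tau\uHom(P^q,X)$.
Normalizing in the simplicial direction gives a first quadrant double complex
$NE$ with entries $N_q(E_{\bullet,j})$. Its column $q=0$ is $X$ and its row $j=0$
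is $N\Hom(P^\bullet,X)$. Both are subcomplexes of the total complex.

\begin{lem}\label{lem:key}
The degeneracy maps $X=E_0\ra E_q$ are quasi-isomorphisms, and so are the
inclusions
$$X\longrightarrow\Tot NE\longleftarrow N\Hom(P^\bullet,X).$$
\end{lem}

\begin{proof}
The simplicial set $(\Delta^q)^a$ is the nerve of the poset $[q]^a$, which has a
least element. Hence $P^q\ra P^0$ is a chain homotopy equivalence, and
$E_0\ra E_q$ is a quasi-isomorphism.

A first quadrant double complex with exact columns, or with exact rows, has an
acyclic total complex. We apply this to the cokernels of the two inclusions. It
then suffices to show that the columns $q>0$ and the rows $j>0$ of $NE$ are exact.

By the first paragraph the simplicial modules $H_j(E_\bullet)$ are constant. As
$N_q$ is exact, we get $H_j(N_qE)=N_qH_j(E_\bullet)=0$ for $q>0$. This settles
the columns.

For the rows, note that $N((\Delta^{q+1})^a)$ has a basis consisting of the
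strictly increasing chains in $[q+1]^a$. Send a chain to zero if the number $0$
occurs as a coordinate of one of its members, and otherwise subtract $1$ from
all coordinates. The $b$th tensor power of this map is a map of graded modules
$h\colon P^{q+1}\ra P^q$. Put $P^{-1}=0$. The cofaces satisfy
$$h\delta^0=\id,\qquad h\delta^{i+1}=\delta^ih\quad(0\leq i\leq q)$$
on $P^q$. Indeed, $\delta^0(x)=x+1$, while $\delta^{i+1}(0)=0$ and
$\delta^{i+1}(x)-1=\delta^i(x-1)$ for $x>0$. For $q=0$ the second identity says
that $h\delta^1=0$, which holds because $a,b\geq1$.

For $j>0$ the module $E_{q,j}$ consists of all graded maps $P^q\ra X$ of degree
$j$. So $s(f)=f\circ h$ defines maps $s\colon E_{q,j}\ra E_{q+1,j}$ with
$d_0s=\id$ and $d_{i+1}s=sd_i$, where $E_{-1,j}=0$. Thus $s$ contracts the
unnormalized complex of $E_{\bullet,j}$, and the $j$th row is exact.
\end{proof}

\begin{cor}\label{cor:compare}
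Let $P\ra\tilde P$ be a map between cosimplicial chain complexes of the form
\eqref{eq:P} that is the identity of $k$ in cosimplicial degree zero. Then
$\Hom(\tilde P^\bullet,X)\ra\Hom(P^\bullet,X)$ is a weak equivalence.
\end{cor}

\begin{proof}
The inclusions in Lemma \ref{lem:key} are natural in $P$, and the induced map on
$X$ is the identity.
\end{proof}

\section{Model structures on reduced commutative monoids}

For completeness we construct the model structures. We use Quillen's path object
argument in the following form \cite[Lemma 2.3(2)]{SS}. Let $\mathcal M$ be a
cofibrantly generated model category in which all objects are fibrant. Let
$U\colon\mathcal A\ra\mathcal M$ be a monadic functor that preserves filtered
colimits, with $\mathcal A$ locally presentable. Define weak equivalences and
fibrations in $\mathcal A$ by applying $U$. If every diagonal $A\ra A\times A$
factors as a weak equivalence followed by a fibration, then $\mathcal A$ is a
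model category. It is generated by the images of the generators of $\mathcal M$
under the free functor.

\begin{prop}\label{prop:model}
The categories $\Cdg$ and $\Cs$ have model structures whose weak equivalences and
fibrations are the levelwise ones.
\end{prop}

\begin{proof}
Let $U$ send $A$ to the family $(A(\{1,\dots,n\}))_{n\geq1}$ of chain complexes
or simplicial modules, without group actions. Both $\Cdg$ and $\Cs$ are defined
by finitary operations and equations on such families. So they are locally
presentable, and $U$ is monadic and preserves filtered colimits.

For $B\in\Cs$ the simplicial mapping spaces $B(S)^{\Delta^1}$, with the pointwise
product, form a path object. For $A\in\Cdg$ we take
$$A\xrightarrow{s_0}E_1(A)\xrightarrow{(d_0,d_1)}A\times A.$$
The first map is a weak equivalence by Lemma \ref{lem:key}. In level $S$ the
second is restriction along $k\oplus k\ra(N\Delta^1)^{\otimes S}$. As $S$ is
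non-empty, this is the inclusion of two distinct basis elements. So restriction
is surjective in positive degrees.
\end{proof}

\begin{rem}\label{rem:free}
On $\Cdg$ this is the model structure of \cite[\S 5]{Ri}. On $\Cs$ the structure
in \cite[Definition 6.2]{Ri} is specified by taking the retracts of free maps as
cofibrations. Our proof needs only two properties of the model structure on
$\Cs$: the weak equivalences are the levelwise ones, and every fibration is a
levelwise fibration. Richter's structure has the first property by definition.
It has the second because the generating acyclic cofibrations of Proposition
\ref{prop:model}, obtained by applying the free functor to horn inclusions placed
in one level, are free maps and weak equivalences. So the theorem below holds for
either definition.
\end{rem}

\section{A homotopy inverse of the normalization functor}

\begin{thm}\label{thm:main}
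For every commutative ring $k$ the functor $N\colon\Cs\ra\Cdg$ has a left adjoint
$L_N$, and $(L_N,N)$ is a Quillen equivalence. The functor $R$ preserves weak
equivalences and induces an inverse of $N$ on homotopy categories.
\end{thm}

Restoring the level at the empty set gives the statement for pointed commutative
monoids. We prepare the proof with two lemmas, one for each composite of $N$
and $R$.

\begin{lem}\label{lem:NR}
For $A\in\Cdg$ there are natural weak equivalences in $\Cdg$
$$A\longrightarrow\Tot NE(A)\longleftarrow NR(A).$$
\end{lem}

\begin{proof}
The shuffle map makes $\Tot N$ a lax symmetric monoidal functor from simplicial
chain complexes to chain complexes (see for instance \cite[\S 2]{RSa}; the
formulas pass to the quotient by degenerate elements). So $\Tot NE(A)$ is an
object of $\Cdg$. Explicitly, the differential in simplicial degree $q$ is
$\sum_i(-1)^id_i+(-1)^qd$, and the product of $x$ in bidegree $(q,j)$ and $y$ in
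bidegree $(q',j')$ is
$$(-1)^{jq'}\sum_{(\lambda,\nu)}\mathrm{sgn}(\lambda,\nu)\,s_\nu x\cdot s_\lambda y,$$
where $(\lambda,\nu)$ runs through the $(q,q')$-shuffles. For $q=q'=0$ this is the
product of $A$, and for $j=j'=0$ it is the product of $NR(A)$. Hence both
inclusions are morphisms in $\Cdg$. In level $S$ they are the quasi-isomorphisms
of Lemma \ref{lem:key} for $X=A(S)$ and $(a,b)=(1,|S|)$.
\end{proof}

\begin{lem}\label{lem:RN}
For $B\in\Cs$ there are natural weak equivalences in $\Cs$
$$B\xleftarrow{\ \alpha\ }D(B)\xrightarrow{\ \beta\ }RN(B).$$
\end{lem}

\begin{proof}
An element of $D(B)(S)_q$ is a map $f\colon k[(\Delta^q)^S]\ra B(S)$. Let
$\iota\in\Delta^q_q$ be the top simplex, and let
$\nabla_S\colon(N\Delta^q)^{\otimes S}\ra N((\Delta^q)^S)$ be the iterated
shuffle map. As $\nabla$ is associative and symmetric, $\nabla_S$ does not depend
on an ordering of $S$. We set
$$\alpha(f)=f(\iota,\dots,\iota),\qquad\beta(f)=Nf\circ\nabla_S.$$
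Both maps are natural in $[q]$, $S$ and $B$. Evaluating \eqref{eq:conv} at
$(\iota,\dots,\iota)$ shows that $\alpha$ is multiplicative. So is $\beta$, by
the associativity and naturality of $\nabla$:
\begin{align*}
\beta(f\cdot g)&=N\mu\circ N(f\hot g)\circ\nabla\circ(\nabla_S\otimes\nabla_T)\\
&=N\mu\circ\nabla\circ(Nf\otimes Ng)\circ(\nabla_S\otimes\nabla_T)
=\beta(f)\cdot\beta(g).
\end{align*}
The functor $N$ is fully faithful on simplicial modules. So in level $S$ the maps
$\alpha$ and $\beta$ are obtained by applying $\Hom(-,NB(S))$ to
$$N\Delta^\bullet\xrightarrow{\ \mathrm{diag}\ }N((\Delta^\bullet)^S)
\xleftarrow{\ \nabla_S\ }(N\Delta^\bullet)^{\otimes S}.$$
These three objects have the form \eqref{eq:P}, with $(a,b)$ equal to $(1,1)$,
$(|S|,1)$ and $(1,|S|)$. Both maps are the identity in cosimplicial degree zero,
so Corollary \ref{cor:compare} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
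Limits and filtered colimits in $\Cs$ and $\Cdg$ are formed levelwise, so $N$
preserves them. A functor between locally presentable categories with this
property has a left adjoint \cite[Theorem 1.66]{AR}. As $N$ preserves fibrations
and all weak equivalences, it is a right Quillen functor, and its right derived
functor is induced by $N$ itself.

By Lemma \ref{lem:NR} the composite $NR$ preserves weak equivalences. Since $N$
detects them, $R$ preserves them too. Lemmas \ref{lem:NR} and \ref{lem:RN} now
show that $N$ and $R$ induce mutually inverse equivalences of homotopy
categories. A Quillen adjunction whose derived adjunction is an equivalence is a
Quillen equivalence \cite[Proposition 1.3.13]{Ho}.
\end{proof}

\begin{rem}
The proof shows why the level at the empty set must be excluded. For
$S=\varnothing$ the cosimplicial object $(N\Delta^\bullet)^{\otimes S}$ is
constant, the identity $h\delta^1=0$ on $P^0$ fails, and $R$ only retains the
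chain degree zero part of that level.
\end{rem}

\section{Homology theories}

\subsection{Definitions}
For $A\in\Cdg$ let $QA=A/A^2$. The bar construction
$\B A=\bigoplus_{r\geq1}(\Sigma A)^{\odot r}$ is spanned in level $S$ by words
$[a_1|\cdots|a_r]$ with $a_i\in A(S_i)$ and $S=S_1\sqcup\dots\sqcup S_r$. Its
differential is the sum of the internal differential and the bar differential,
which multiplies adjacent letters. With the shuffle product, $\B A$ is again an
object of $\Cdg$. The one-letter words give chain maps
$$\sigma\colon\Sigma A\ra\B A,\qquad\rho\colon Q\B A\ra\Sigma QA,$$
where $\sigma$ is the inclusion and $\rho$ kills the longer words.

Let $\bar C$ be the free reduced commutative shuffle algebra functor. For $A$
concentrated in chain degree zero we put, as in \cite[\S 3]{Ri},
$$\harr_i(A)=H_i(Q\B A),\qquad\AQ_i(A)=\pi_iQ(\bar C^{\bullet+1}A),\qquad
H\Gamma_i(A)=\colim_nH_{i+n}(\B^nA).$$
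The colimit is formed along $\sigma$. It is Fresse's description \cite{Fr} of
$E_\infty$- or Gamma homology for levelwise projective $A$, and we take it as the
definition.

\subsection{Comparison}
For levelwise projective $A$ the following is \cite[Theorems 3.3 and 3.4]{Ri}.

\begin{thm}\label{thm:homology}
For every reduced commutative shuffle algebra $A$ in $k$-modules there are
natural isomorphisms
$$\AQ_i(A)\cong\harr_{i+1}(A)\cong H\Gamma_i(A).$$
\end{thm}

The idea is to mark one element of $S$. The derivative of a symmetric sequence
$X$ is $\partial X(T)=X(T\sqcup\{*\})$, where $T$ may be empty. For $A\in\Cdg$,
the sequence $\partial A$ is a right module over $A_+=I\oplus A$. By commutativity
the factor of a product that carries $*$ can be put first, so
$$\partial QA=\partial A/(\partial A\cdot A).$$
Call $A$ \emph{$\partial$-free} if, after forgetting differentials, the module
$\partial A$ has the form $V\odot A_+$ for some graded symmetric sequence $V$. Free
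algebras are $\partial$-free: $\bar C(M)(S)$ is the sum over the partitions of $S$
of the tensor products of the values of $M$ on the blocks, and splitting off the
block of $*$ gives $\partial\bar C(M)=\partial M\odot\bar C(M)_+$.

The first part of the next lemma is a multilinear variant of Radford's
triangularity argument for shuffle algebras \cite{Ra}. The freeness of bar
constructions is also used in \cite[\S 6]{Fr}.

\begin{lem}\label{lem:bar}
For every $A\in\Cdg$ the algebra $\B A$ is $\partial$-free. If $A$ is
$\partial$-free, then $\rho\colon Q\B A\ra\Sigma QA$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $W\subset\partial\B A$ be the subcomplex spanned by the words whose first
letter carries $*$. Every word in $\partial\B A$ is uniquely a concatenation $uw$
with $w\in W$ and $u$ possibly empty. The shuffle product $w\cdot u$ is $\pm uw$
plus words in which fewer letters precede the marked one. By induction on the
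length of $u$, multiplication is therefore an isomorphism
$W\odot(\B A)_+\ra\partial\B A$. This proves the first claim. It also shows that
the chain map $W\ra\partial Q\B A$ is an isomorphism.

Up to a suspension, $W$ is the total complex of the one-sided bar complex
$$\cdots\ra\partial A\odot A\odot A\ra\partial A\odot A\ra\partial A,$$
and $\partial\rho$ is its augmentation to $\partial QA$. Suppose that
$\partial A=V\odot A_+$, so that $\partial QA=V$. Then the augmented complex is
exact for the bar differential. It has the usual contraction, given by the
inclusion $V\ra\partial A$ and by
$$[va_0|a_1|\cdots|a_r]\mapsto\pm[v|a_0|a_1|\cdots|a_r],\qquad
[v|a_1|\cdots|a_r]\mapsto0$$
for $v\in V$ and $a_i\in A$. The double complex lies in the first quadrant, so
$\partial\rho$ is a quasi-isomorphism. Every non-empty finite set has the form
$T\sqcup\{*\}$, hence $\rho$ is one as well.
\end{proof}

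\begin{proof}[Proof of Theorem \ref{thm:homology}]
Let $F_\bullet=\bar C^{\bullet+1}A$. As in \cite{Ri}, consider
$$\Sigma NQF_\bullet\xleftarrow{\ \rho\ }\Tot NQ\B F_\bullet\longrightarrow Q\B A.$$
The left map is a quasi-isomorphism by Lemma \ref{lem:bar}, because each $F_q$ is
free. For the right map, note that $(Q\B A)_r$ is the quotient of $A^{\odot r}$ by
the shuffle products, so it is a functor of the underlying symmetric sequence.
The unit of the monad $\bar C$ gives $F_\bullet\ra A$ an extra degeneracy in
symmetric sequences, and every functor preserves this. So
$N(Q\B F_\bullet)_r$ resolves $(Q\B A)_r$ for every $r$, and the right map is a
quasi-isomorphism. This gives the first isomorphism.

For $n\geq1$ consider the composite
$$p_n\colon\B^nA\ra Q\B^nA\xrightarrow{\rho}\Sigma Q\B^{n-1}A\xrightarrow{\rho}
\cdots\xrightarrow{\rho}\Sigma^{n-1}Q\B A.$$
The definitions of $\sigma$ and $\rho$ give $p_{n+1}\circ\sigma=\Sigma p_n$. Each
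$\rho$ in this composite is a quasi-isomorphism by the two parts of Lemma
\ref{lem:bar}. As $\B^nA$ vanishes below degree $n$, the kernel $(\B^nA)^2$ of the
first map vanishes below degree $2n$. Hence $p_n$ induces an isomorphism
$H_{i+n}(\B^nA)\ra\harr_{i+1}(A)$ for $n>i$. Passing to the colimit gives the
second isomorphism.
\end{proof}

\end{document}
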